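# Identification of Production Functions When Every Firm Has Its Own Technology

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies what a short panel reveals when each firm has its own production function, productivity process, and investment policy. We place no bound on the number or dimension of latent types and impose no rank or completeness condition on them. If each firm's environment is stable over time, four periods of data point identify a positively weighted average of every output elasticity, including that of capital. With $r$ persistent shocks that enter production nonseparably, $3r+2$ periods suffice. Neither the weights nor the stability can be dispensed with. We then identify the entire distribution of technologies when they form an unknown $d$-dimensional family that cost shares can distinguish. This takes $d+3$ periods and allows arbitrary technical change if the same index governs productivity and wage shocks. Finally, the Gaussian Cobb–Douglas model with random coefficients is identified under an arbitrary mixing distribution.

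## 1 Introduction

Measures of productivity, misallocation, and market power start from an estimated production function. The standard methods give all firms in an industry the same production function and the same productivity process (Olley and Pakes, 1996; Levinsohn and Petrin, 2003; Ackerberg, Caves, and Frazer, 2015; Gandhi, Navarro, and Rivers, 2020). Kasahara, Schrimpf, and Suzuki (2023, hereafter KSS) document large and persistent differences in cost shares within narrow industries. They prove identification from four periods when firms fall into a known, finite number of types that satisfy a rank condition.

Nothing in the economics of production suggests that the number of types is finite. The obstacle to going further is the capital elasticity. Cost shares do not reveal it, and capital responds to past productivity through a rule that itself varies with the firm's technology.

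This paper removes the finite-type restriction. In our main result, Proposition 2, each firm has its own nonparametric production function, productivity process, and investment policy. Their joint distribution is arbitrary apart from moment bounds, and it may depend freely on the initial inputs. Productivity need not be Hicks-neutral or scalar. We show that an average of the firms' output elasticities, with explicit and strictly positive weights, is point identified at almost every initial input level. With a scalar shock this takes four periods, as in KSS. Longer panels identify higher moments. With quantity data and a demand shifter, the same argument identifies a weighted average markup.

The idea can be seen with one shock. Let $x,a,b$ be input bundles, where $a$ and $b$ have the same capital and labor and $a$ has more materials. Compare the histories
$$(x,a,b,b)\qquad\text{and}\qquad(x,b,a,b).$$
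For any one firm, the investment policy cancels from the ratio of their densities. If productivity has a strictly monotone likelihood ratio, the first history is more likely exactly when the firm is more productive at $x$ than at $b$. The difference between the two densities therefore locates the direction in which capital changes while productivity stays fixed. By the envelope theorem, the change in value added along that direction gives the marginal product of capital. A difference of densities, unlike a ratio, survives averaging over types.

Proposition 3 shows that this result cannot be improved in two respects. The unweighted mean elasticity is not identified at any panel length. If firm-specific dynamics may change freely over time, even a common elasticity is not identified.

We then give conditions under which the whole distribution of technologies is identified with a continuum of types. Proposition 4 treats an unknown smooth family of any finite dimension. Proposition 5 treats the time-invariant version of the Cobb–Douglas model that KSS estimate, with an arbitrary mixing distribution.

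Several papers allow particular forms of non-neutral heterogeneity. Doraszelski and Jaumandreu (2018) and Demirer (2020) add labor-augmenting productivity to a common production function. Li and Sasaki (2017) use input cost ratios to control for a latent Cobb–Douglas technology, an idea that Proposition 4 extends across periods. Ackerberg, Hahn, and Pan (2022) allow a nonseparable scalar shock, and Utamaru (2026) replaces the Markov assumption with three conditionally independent input demands. Both keep a common production function. Hu and Shum (2012) allow continuous latent states under injectivity conditions on integral operators, which we do not use.

Our results also bear on panel models that combine heterogeneous coefficients with feedback. There, mean coefficients are generally not point identified (Chamberlain, 2022; Lee, 2026). Bonhomme (2025) surveys the field, including weighted averages that are identified with discrete regressors. Tang and Yu (2026) restore point identification with covariates that are conditionally independent of the coefficients. Hoderlein and White (2012), Graham and Powell (2012), and Chernozhukov et al. (2015) exploit units whose regressors barely move, but they exclude feedback. To our knowledge, no earlier result point identifies an average capital elasticity in a short panel when technology, productivity dynamics, and investment policy all vary without restriction across firms.

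Some of our tools have precedents. Comparing permuted histories goes back to work on dynamic logit models (Chamberlain, 1985; Honoré and Kyriazidou, 2000). Cross ratios of transition densities appear as eigenvalues in Hu and Shum (2012) and in KSS. Matzkin (2008) and Kasahara and Sugita (2020) recover structural functions from derivatives of conditional distributions.

Section 2 presents the model, Section 3 the nonparametric results, and Section 4 the random coefficients model. Section 5 concludes. All proofs are in the Appendix.

## 2 The Model

We consider a randomly drawn firm and omit its index. Its permanent type $\theta$ lies in a standard Borel space, which may be a space of functions. All functions indexed by $\theta$ are jointly measurable. The joint distribution of $\theta$ and the first-period inputs is unrestricted.

The log inputs $x_t=(k_t,l_t,m_t)$ lie in a Euclidean space $\mathcal X$. The vector $k_t$ is predetermined. The vector $l_t$, which may be absent, is chosen within the period subject to transitory cost shocks. The vector $m_t\in\mathbb R^r$ contains log expenditures on $r$ flexible inputs, whose total cost is $Z(x):=\sum_{i=1}^r e^{m_i}$. Output $Y_t$ is valued in the same units as $Z$. The firm knows a persistent shock $u_t\in\mathbb R^r$. The econometrician observes $\{x_t,Y_t\}_{t=1}^T$.

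The functions below may depend on $t$ unless Assumption 4 is imposed. We suppress that subscript.

**Assumption 1.** (a) $Y_t=F_\theta(x_t,u_t)e^{\epsilon_t}$ with $F_\theta>0$. Conditional on $\theta$ and $\{x_s,u_s\}_{s=1}^T$, the variables $e^{\epsilon_1},\dots,e^{\epsilon_T}$ are independent with mean one. (b) The choice $m_t$ maximizes $F_\theta(k_t,l_t,m,u_t)-\sum_i e^{m_i}$. For each $(k,l)$, the resulting demand $u\mapsto m$ is a diffeomorphism of $\mathbb R^r$, with inverse $u=U_\theta(x)$.

**Assumption 2.** Conditional on $\theta$ and $\{x_s,u_s\}_{s\le t}$, the vector $(k_{t+1},u_{t+1},l_{t+1})$ has density
$$g_\theta(k'|x_t)\,q_\theta(u'|u_t)\,h_\theta(l'|k',u').$$
These three conditional densities are positive, and $F_\theta,U_\theta,g_\theta,q_\theta,h_\theta$ are three times continuously differentiable.

**Assumption 3.** The matrix $\Lambda_\theta(u,u'):=\partial^2\log q_\theta(u'|u)/\partial u\,\partial u'^\top$ satisfies $\det\Lambda_\theta(u,u)>0$ for all $u$.

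Write $U^+_\theta$ for next period's inverse demand. Given $\theta$, the inputs form a Markov chain with transition density
$$p_\theta(x,x')=g_\theta(k'|x)\;q_\theta\big(U^+_\theta(x')\,|\,U_\theta(x)\big)\;h_\theta\big(l'|k',U^+_\theta(x')\big)\,\big|\det\partial_mU^+_\theta(x')\big|.\tag{1}$$
Expected output, expected value added, and the vector of output elasticities at $x$ are
$$\bar Y_\theta(x):=F_\theta(x,U_\theta(x)),\qquad \bar R_\theta:=\bar Y_\theta-Z,\qquad \beta_\theta(x):=\partial_x\log F_\theta(x,u)\big|_{u=U_\theta(x)}.$$

**Assumption 4.** (a) $F_\theta,U_\theta,g_\theta,q_\theta,h_\theta$ do not depend on $t$. (b) On every compact set, the $C^2$ norm of $p_\theta$ and the $C^1$ norm of $\bar Y_\theta$ have finite moments of all orders across firms.

Assumptions 1 and 2 are the usual invertibility and timing conditions, imposed firm by firm. Up to smoothness and support conditions, the model of KSS is the case with $r=1$, finitely many types, and $F_\theta=e^{u+f_\theta(x)}$. There $k$ is capital, $l$ is labor, $m$ is materials, and $h_\theta$ is generated by the wage shock. Predetermined labor is covered by placing it in $k$. In the Hicks-neutral case $\beta_\theta=\nabla f_\theta$, so $\beta_\theta$ determines the production function up to a firm-specific constant.

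With $r=2$ the model covers Hicks-neutral and labor-augmenting shocks together, provided that input demand is invertible. Firm-specific prices are part of $\theta$ or $u$. If the firm has market power, $\beta_\theta$ contains revenue elasticities.

Assumption 3 says that shocks persist. For a Gaussian vector autoregression, it holds when the autoregressive matrix has a positive determinant. For $u'=\mu_\theta(u)+\eta$, it holds when $\mu_\theta'>0$ and the log density of $\eta$ has a negative second derivative.

Assumption 4(a) rules out aggregate technical change and relative price changes within the observation window. It does not require the firm to start from a stationary distribution. Assumption 4(b) is automatic with finitely many types.

## 3 Nonparametric identification

A quantity is *identified* if it agrees across any two populations that satisfy the stated assumptions and generate the same distribution of the data. Quantities conditional on $x_1=x$ are required to agree for almost every $x$ under the law of $x_1$.

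We begin with a single type and drop $\theta$. Define
$$C(x,x'):=\frac{\partial^2\log p(x,x')}{\partial x\,\partial m'^\top}.$$
Let $C_j$ be the row of $C$ for a coordinate $j$ of $(k,l)$, and let $C_m$ be the $r\times r$ block of rows for $m$. For a differentiable function $G$ of $x$, set
$$N_j[G]:=\det\begin{pmatrix}\partial_jG&C_j\\ \partial_mG&C_m\end{pmatrix}.$$
Finally, let $\partial^u_jG$ be the derivative of $G$ in $x_j$ when $u$ and the other coordinates of $(k,l)$ are held fixed and $m$ adjusts optimally.

**Proposition 1.** *Suppose that Assumptions 1–3 hold. Then*
$$\det C_m=\det\partial_mU(x)\,\det\Lambda\big(U(x),U^+(x')\big)\,\det\partial_mU^+(x'),\qquad N_j[G]=\det C_m\cdot\partial^u_jG.\tag{2}$$
*In particular, $\det C_m\neq0$ when $U^+(x')=U(x)$. The elasticities satisfy*
$$\bar Y\det C_m\cdot\beta_j=N_j[\bar R],\qquad \bar Y\beta_{m_i}=e^{m_i}.\tag{3}$$

Proposition 1 identifies all elasticities of a homogeneous population, with no separability between inputs and shocks. In a heterogeneous population we observe neither $p_\theta$ nor $\bar Y_\theta$. The next result shows that we can nevertheless recover averages of the terms in (3) under a common weight.

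**Proposition 2.** *Suppose that Assumptions 1–4 hold. Let $n\ge1$ and $T=n(3r+1)+1$, or let $n=r=1$ and $T=4$. Define*
$$w_\theta(x):=p_\theta(x,x)^{T-1}\big[\bar Y_\theta(x)\det C_{\theta,m}(x,x)\big]^n.$$
*Then $w_\theta(x)>0$ for every type. For every polynomial $P$ of degree at most $n$, the moment $E[w_\theta(x)P(\beta_\theta(x))\,|\,x_1=x]$ is finite and identified. In particular, the average*
$$\bar\beta(x):=\frac{E[w_\theta(x)\beta_\theta(x)\,|\,x_1=x]}{E[w_\theta(x)\,|\,x_1=x]}\tag{4}$$
*with $n=1$ is identified from four periods if $r=1$, and from $3r+2$ periods in general.*

**Remark 1.** The factor $p_\theta(x,x)^{T-1}$ converts the distribution of types among firms that start at $x$ into the distribution among firms that stay at $x$. The factor $\bar Y_\theta$ weights firms by size. The factor $\det C_{\theta,m}$ measures how strongly current flexible inputs predict those of the next period.

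**Remark 2.** If all firms share one elasticity function $\beta$, then (4) and continuity identify it on the support of $x_1$. A common Hicks-neutral production function is therefore identified from four periods, up to scale, even when each firm has its own fixed effect, nonlinear productivity process, and investment policy. This requires only that $x_1$ have full support. With $n=2$ the weighted variances of the elasticities are also identified. They vanish if and only if almost all firms starting at $x$ have the same elasticities there.

The same argument separates market power from technology. Following Hall (1988), we measure marginal cost from variation induced by demand. Our demand shifter need only be predetermined, so it may respond to the firm's type and past shocks.

Let $Y_t$ be revenue, and suppose that physical output $Q_t>0$ is also observed. Conditional on $\theta$ and the inputs, let $(Y_t,Q_t)$ be independent over time, with the mean of $Q_t$ given by a $C^1$ function $F^Q_\theta(x_t,u_t)$. Let $\bar Q_\theta(x):=F_\theta^Q(x,U_\theta(x))$ satisfy the same moment condition as $\bar Y_\theta$. Cost minimization defines marginal cost $MC_\theta(x)>0$ through $MC_\theta\,\partial F^Q_\theta/\partial m_i=e^{m_i}$.

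**Corollary 1.** *In this setting, suppose that Assumptions 1–4 hold and $T=3r+2$. Suppose that a coordinate $j$ of $k$ does not enter $F^Q_\theta$ and that $\partial^u_jZ>0$ for every type. Then the average of the markup $\bar Y_\theta/(MC_\theta\bar Q_\theta)$ given $x_1=x$ is identified under the positive weights $p_\theta(x,x)^{T-1}\bar Q_\theta\det C_{\theta,m}\,\partial_j^uZ$.*

The next result shows that both the weights and Assumption 4(a) are needed.

**Proposition 3.** *Fix any $T\geq2$ and let $r=1$.*

*(a) There are two populations satisfying Assumptions 1–4 that generate the same data distribution and have different values of the mean capital elasticity $E[\beta_{\theta,k}(x_1)]$.*

*(b) If Assumption 4(a) is dropped, there is a data distribution that is compatible with every value of a capital elasticity common to all firms.*

Identifying the whole distribution of technologies thus requires a further restriction. Finiteness of the set of types is one such restriction. We now show that finite dimension can replace it. Let $S_t$ be a vector whose first coordinate is $\log Y_t$. It may also contain other observed outcomes, such as the log wage bill.

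**Assumption 5.** (a) $S_t=\gamma_t(\tau,x_t)+\zeta_t$. The index $\tau=\tau(\theta)$ takes values in a compact subset of a smooth manifold $\mathcal T$ of dimension at most $d$, and $\gamma_t$ is $C^\infty$ on $\mathcal T\times\mathcal X$. (b) The errors $\zeta_t$ are independent over time and independent of $(\theta,x_1,\dots,x_T)$. They have mean zero and nonvanishing characteristic functions. (c) For every $t$ and all $\tau\ne\tau'$ in $\mathcal T$, there is no point at which $\gamma_t(\tau,\cdot)$ and $\gamma_t(\tau',\cdot)$ have the same Taylor series.

Only the bound $d$ is known. The manifold, the functions $\gamma_t$, and the distributions of $\tau$ and $\zeta_t$ are unknown. By (3), the first coordinate of $\gamma_t$ equals $m_1-\log\beta_{m_1}$ up to a constant. Part (c) therefore holds if distinct technologies have locally distinct cost share functions.

**Proposition 4.** *Suppose that Assumptions 1–3 and 5 hold and $T\ge d+3$.*

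*(a) Let $F_\theta,U_\theta,q_\theta,h_\theta$ depend on $\theta$ only through $\tau$, and on $t$ in any way. Then the joint distribution of the inputs and the elasticity functions $\{\beta_{\theta,t}(\cdot)\}_{t=2}^{T-1}$ is identified.*

*(b) Alternatively, let Assumption 4 hold and let $\beta_\theta(\cdot)$ depend on $\theta$ only through $\tau$. Suppose also that $T\ge3r+3$, or that $r=1$ and $T\ge5$. Then the joint distribution of the inputs and the function $\beta_\theta(\cdot)$ is identified.*

Investment policies vary freely across firms in both parts. In part (b), productivity processes do so as well.

**Example 1 (CES technologies).** Let $F_\theta=e^u(\alpha_ke^{\sigma k}+\alpha_le^{\sigma l}+\alpha_me^{\sigma m})^{\nu/\sigma}$, where the $\alpha$'s are positive and sum to one, $0\neq\sigma<1$, and $0<\nu<1$. Then
$$\bar Y_\theta(x)e^{-m}=\nu^{-1}\Big[1+\frac{\alpha_k}{\alpha_m}e^{\sigma(k-m)}+\frac{\alpha_l}{\alpha_m}e^{\sigma(l-m)}\Big].$$
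This function is analytic and determines the four free parameters, so Assumption 5(c) holds with $d=4$. Under the remaining conditions of Proposition 4, seven periods identify any compactly supported joint distribution of factor weights, substitution elasticities, and returns to scale. The econometrician need not know that the family is CES.

**Remark 3.** Our results do not contain those of KSS. Their finite types may combine time variation with type-specific distributions of ex post shocks. Proposition 2 excludes the former, and Proposition 4 excludes the latter.

## 4 Identification of the random coefficients model

Under Cobb–Douglas technology, cost shares do not depend on the capital elasticity. Proposition 2 still applies, but Proposition 4 does not unless that elasticity is a function of the others. Gaussian dynamics close this gap. Consider
$$\log F_\theta=\beta_0+\beta_kk+\beta_ll+\beta_mm+u,$$
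$$u_{t+1}=\rho u_t+\eta_{t+1},\qquad k_{t+1}=\kappa_0+\kappa_1k_t+\kappa_2u_t+\xi_{t+1}.$$
Labor and materials maximize expected profit at the log wage $v_0+v_t$. Given $\theta$, the shocks $\eta_t,\xi_t,v_t,\epsilon_t$ are mutually independent, i.i.d. over time, and normal with positive variances. We require $\beta_l,\beta_m>0$, $\beta_l+\beta_m<1$, $0<|\rho|<1$, and $|\kappa_1|<1$. The type consists of all coefficients and variances, and its distribution given $x_1$ is arbitrary.

**Proposition 5.** *If $T\ge12$, the joint distribution of $(\beta_k,\beta_l,\beta_m,\rho,\operatorname{Var}\eta)$ given $x_1$ is identified in this model.*

No moment condition is needed. The proof adapts the Laplace transform argument for mixtures of exponential families (Barndorff-Nielsen, 1965). We have not tried to minimize $T$.

## 5 Conclusion

Short panels are informative about production even when no two firms share a technology. In a stable environment, four periods identify a positively weighted average of each output elasticity. The full distribution of technologies is identified when a finite-dimensional index, revealed by cost shares, determines them. It is also identified in the Gaussian Cobb–Douglas model.

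We leave two questions open. First, we do not know whether three periods could suffice in Proposition 2. Second, we have not developed estimators. Proposition 2 uses derivatives of densities near constant input histories, and Proposition 4 uses deconvolution, so we expect convergence to be slower than the parametric rate.

## A Appendix

### A.1 Proof of Proposition 1

In (1), only the factor $q$ depends on both $x$ and $m'$. Put $A:=\partial_mU(x)$ and $B:=\Lambda(U(x),U^+(x'))\,\partial_mU^+(x')$. The chain rule gives
$$C_j=(\partial_jU)^\top B,\qquad C_m=A^\top B.$$
This proves the first formula in (2). If $U^+(x')=U(x)$, then $\det C_m\ne0$ by Assumptions 1(b) and 3.

When $u$ is held fixed, $m$ responds to $x_j$ at the rate $\dot m=-A^{-1}\partial_jU$. In the matrix defining $N_j[G]$, add $\dot m^\top$ times the lower block to the first row. That row becomes
$$\big(\partial_jG+\dot m^\top\partial_mG,\ (\partial_jU+A\dot m)^\top B\big)=(\partial_j^uG,\ 0),$$
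which proves the second formula.

The first-order condition $\partial F/\partial m_i=e^{m_i}$ gives $\bar Y\beta_{m_i}=e^{m_i}$. It also gives
$$\partial^u_j\bar R=\partial_jF+\sum_i\big(\partial F/\partial m_i-e^{m_i}\big)\dot m_i=\bar Y\beta_j,$$
and (3) follows. ∎

### A.2 Proof of Proposition 2

Write $E_x$ for expectation over $\theta$ given $x_1=x$, and drop the subscript $\theta$. Put $\bar p:=p(x,x)$, $C:=C(x,x)$, and $D:=\det C_m$. Since $U^+=U$, equation (2) gives $D=(\det\partial_mU)^2\det\Lambda>0$. Hence $w>0$.

*Step 1: identified functions.* For almost every $x$, the moment conditions of Assumption 4(b) hold under $E_x$, because countably many balls and orders suffice. For $\mathcal A\subset\{1,\dots,T\}$ and $x_1=x$, define
$$\Phi_{\mathcal A}(x_2,\dots,x_T):=E_x\Big[\prod_{t\in\mathcal A}\bar Y(x_t)\prod_{t=1}^{T-1}p(x_t,x_{t+1})\Big].$$
By Assumptions 1(a) and 2, this is a Lebesgue density of the measure
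$$\mathcal B\mapsto E\Big[\mathbf 1\{(x_2,\dots,x_T)\in\mathcal B\}\prod_{t\in\mathcal A}Y_t\ \Big|\ x_1=x\Big].$$
It is continuous by dominated convergence. Hence it is identified at *every* path $(x_2,\dots,x_T)$, including paths with repeated points. Since $Z$ is known, any factor $\bar Y$ may be replaced by $\bar R$.

*Step 2: blocks.* For points $z,a,b$, the densities of the paths $(z,a,b,b)$ and $(z,b,a,b)$ differ by
$$\Delta(z,a,b):=p(a,b)\big[p(z,a)p(b,b)-p(z,b)p(b,a)\big].\tag{5}$$
Let $\mathbf e\in\mathcal X$ be any direction, and let $\mathbf e'$ be a direction in the $m$ coordinates. Take $b=z-\delta\mathbf e$ and $a=b+\delta\mathbf e'$. The bracket in (5) equals $K(\delta,\delta)$, where
$$K(s,t):=p(b+s\mathbf e,b+t\mathbf e')\,p(b,b)-p(b+s\mathbf e,b)\,p(b,b+t\mathbf e').$$
The function $K$ vanishes when $s=0$ or $t=0$. Thus $\delta^{-2}K(\delta,\delta)$ is the average of $\partial_s\partial_tK$ over $[0,\delta]^2$. As $\delta\to0$ and $z\to x$, this average tends to
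$$p\,\partial_{\mathbf e}\partial'_{\mathbf e'}p-\partial_{\mathbf e}p\;\partial'_{\mathbf e'}p=\bar p^{\,2}\,\mathbf e^\top C\mathbf e',$$
where $\partial'$ acts on the second argument and all terms are evaluated at $(x,x)$. Therefore
$$\delta^{-2}\Delta(z,a,b)\to\bar p^{\,3}\,\mathbf e^\top C\mathbf e'.\tag{6}$$
We call the left side a *swap block*. It takes three steps, both of its paths end at $b$, and it uses no output.

We also need three *one-step blocks*:
$$p(z,z)\to\bar p,\qquad p(z,z)\bar Y(z)\to\bar p\,\bar Y(x),$$
$$\delta^{-1}p(z,z+\delta\mathbf e)\big[\bar R(z+\delta\mathbf e)-\bar R(z)\big]\to\bar p\,\partial_{\mathbf e}\bar R(x).$$
Each uses output only in the two periods that it spans.

Now concatenate finitely many blocks, starting at $x$, so that each starts where the previous one ends. Their product is a linear combination of path densities multiplied by values of $\bar Y$ or $\bar R$ along the path. If no period's output is used twice, Step 1 identifies the expectation of this product for every $\delta>0$.

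All points visited are within $O(\delta)$ of $x$. For $\delta\le1$, each block is bounded by a fixed polynomial in the norms of Assumption 4(b). By dominated convergence, the expectation of the product of the limits is finite and identified.

*Step 3: the general case.* Consider the quantities
$$V_0:=\bar p^{\,3r+1}D\bar Y,\qquad V_j:=\bar p^{\,3r+1}N_j[\bar R],\qquad V_{m_i}:=\bar p^{\,3r+1}De^{m_i}.$$
Expand the determinants. Apart from the power of $\bar p$, each term is a product of $r$ entries of $C$ and one further factor. That factor is $\bar Y$, a first derivative of $\bar R$, or a known constant. Each term is therefore a known multiple of the limit of $r$ swap blocks followed by one one-step block. Such a string takes $3r+1$ steps.

When $n$ strings are concatenated, their one-step blocks are separated by swap blocks, so no output is used twice. Hence the expectation of any product of $n$ of the $V$'s is identified when $T=n(3r+1)+1$. By (3), $V_j=V_0\beta_j$ for every input $j$, and $w=V_0^n$. Thus $w$ times any monomial in $\beta$ of degree at most $n$ is such a product.

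*Step 4: four periods.* Let $r=1$ and $T=4$, and let $\mathbf e_j,\mathbf e_m$ denote coordinate vectors. Take $b=x-\delta\mathbf e$ and $a=b+\delta\mathbf e_m$. Both paths in $\Delta(x,a,b)$ visit each of $x$, $a$, and $b$. By Step 1, $E_x[\Delta(x,a,b)G(z)]$ is identified for $z\in\{x,a,b\}$ and $G\in\{\bar Y,\bar R\}$.

By (6) and dominated convergence, the following limits are identified:
$$\Psi_1(\mathbf e):=\lim_{\delta\to0}\delta^{-3}E_x\big[\Delta\cdot(\bar R(x)-\bar R(b))\big]=E_x\big[\bar p^{\,3}(\mathbf e^\top C)\,\partial_{\mathbf e}\bar R\big],$$
$$\Psi_2(\mathbf e):=\lim_{\delta\to0}\delta^{-3}E_x\big[\Delta\cdot(\bar R(a)-\bar R(b))\big]=E_x\big[\bar p^{\,3}(\mathbf e^\top C)\,\partial_m\bar R\big].$$
Here $N_j[\bar R]=C_m\partial_j\bar R-C_j\partial_m\bar R$, so (3) gives
$$E_x[w\beta_j]=\Psi_1(\mathbf e_j+\mathbf e_m)-\Psi_1(\mathbf e_j)-\Psi_1(\mathbf e_m)-2\Psi_2(\mathbf e_j).$$
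With $\mathbf e=\mathbf e_m$ we also have
$$E_x[w]=\lim_{\delta\to0}\delta^{-2}E_x[\Delta\,\bar Y(x)],\qquad E_x[w\beta_m]=e^m\lim_{\delta\to0}\delta^{-2}E_x[\Delta].\qquad∎$$

### A.3 Proof of Corollary 1

Since $x_j$ does not enter $F^Q$, we have $\partial^u_j\bar Q=\sum_i(\partial F^Q/\partial m_i)\dot m_i=\partial_j^uZ/MC$. By (2),
$$\bar Y\,N_j[\bar Q]=\frac{\bar Y}{MC\,\bar Q}\cdot\bar Q\,N_j[Z],\qquad \bar Q\,N_j[Z]=\bar Q\,D\,\partial^u_jZ>0.$$
Steps 1 and 2 of the preceding proof apply when each period contributes at most one of $Y_t$ and $Q_t$. Use $r$ swap blocks followed by the one-step block for a derivative of $\bar Q$ or $Z$. No block uses the output of period 1, so we may also multiply by $\bar Y(x)$ or $\bar Q(x)$. This identifies $E_x[\bar p^{\,3r+1}\bar YN_j[\bar Q]]$ and $E_x[\bar p^{\,3r+1}\bar QN_j[Z]]$. Their ratio is the stated average. ∎

### A.4 Proof of Proposition 3

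In both parts, $l$ is absent and $F=\exp(f(k)+m/2+u)$. The $\epsilon_t$ are i.i.d. with one law for all firms. The first-order condition gives $U(x)=m/2-f(k)+\log2$ and $\bar Y=2e^m$. The law of output given inputs therefore does not depend on $f$, and it suffices to match the law of the inputs. Let $x_1$ have any distribution.

(a) Let $u'=u/2+\eta$ with $\eta$ standard normal. Choose a smooth function $\chi$ supported in $[-1,1]$, with $\chi(0)=0<\chi'(0)$ and $|\chi'|<1/4$. Let $g_0$ be a smooth density supported in $[-3,-2]$, and let $g_1$ be the standard normal density. A type is a triple $(k_1,\nu,s)$ with $\nu\in\{0,1\}$, where
$$f(k)=k/4+\nu\chi(k-k_1),\qquad g(k'|x)=(1-s)g_0(k'-k_1)+s\,g_1(k'-k_1).$$
Any population of types with $s\in(0,1)$ satisfies Assumptions 1–4.

Let $P_{\nu,s}$ be the density of $(x_2,\dots,x_T)$ given $x_1$. It is a polynomial in $s$ of degree at most $T-1$. At $s=0$, every path with positive density has $\chi(k_t-k_1)=0$ for all $t$. Hence $P_{0,0}=P_{1,0}$.

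Take distinct $s_1,\dots,s_T\in(0,1)$. Lagrange interpolation gives numbers $c_i$ with $\sum_ic_i=1$ and $\sum_ic_iP_{\nu,s_i}=P_{\nu,0}$ for both values of $\nu$. Put $c:=\sum_i|c_i|$.

In both populations, let $s=s_i$ with probability $|c_i|/c$, independently of $x_1$. Set $\nu=\mathbf 1\{c_i>0\}$ in the first population and $\nu=\mathbf 1\{c_i<0\}$ in the second. The two input densities differ by
$$c^{-1}\sum_ic_i(P_{1,s_i}-P_{0,s_i})=0.$$
The two mean capital elasticities at $x_1$ differ by $\chi'(0)\sum_ic_i/c>0$.

(b) Let $x_2,\dots,x_T$ be i.i.d. standard normal vectors, independent of $x_1$. Fix any number $\beta$, put $f(k)=\beta k$, and define $u_t=U(x_t)$. Given $x_1$, the vector $W:=(k_t,\,u_t-u_{t-1}/2)_{t=2}^T$ is an invertible affine function of $(x_2,\dots,x_T)$. It is therefore normal with a nonsingular covariance matrix that does not depend on $x_1$.

For small $\sigma>0$, $W$ has the law of $\alpha+\sigma W_0$, where $\alpha$ is normal and $W_0$ is an independent standard normal vector. Let $\alpha$ be the type. Given $\alpha$, capital is normal with a time-varying mean, and $u_t$ is a Gaussian autoregression with coefficient $1/2$ and a time-varying intercept. The innovations of the two processes are independent. All of Assumptions 1–4 hold except 4(a), and the data distribution does not depend on $\beta$. ∎

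### A.5 Proof of Proposition 4

Put $X:=(x_1,\dots,x_T)$ and $\Gamma_t:=\gamma_t(\tau,x_t)$. Step 1 is a dimension count in the manner of Sontag (2002). Step 2 adapts an argument of Gassiat, Le Corff, and Lehéricy (2022).

*Step 1: for any set $I\subset\{2,\dots,T\}$ of $d+1$ periods, $\tau$ is almost surely a function of $(x_t,\Gamma_t)_{t\in I}$.*

Fix $\tau_0$. Call $(x_t)_{t\in I}$ *ambiguous* for $\tau_0$ if some $\tau\ne\tau_0$ satisfies $\gamma_t(\tau,x_t)=\gamma_t(\tau_0,x_t)$ for all $t\in I$.

Consider such a configuration. By Assumption 5(c), the difference $\gamma_t(\tau,\cdot)-\gamma_t(\tau_0,\cdot)$ vanishes at $x_t$ to a finite positive order. Hence some $x$-derivative $\psi_t(\tau,x)$ of one of its coordinates, possibly of order zero, satisfies
$$\psi_t(\tau,x_t)=0,\qquad\partial_x\psi_t(\tau,x_t)\neq0\qquad(t\in I).\tag{7}$$
There are countably many choices of $(\psi_t)_{t\in I}$. For each choice, the equations in (7) have independent differentials, because each involves a different $x_t$. They define a submanifold of $\mathcal T\times\mathcal X^I$ of codimension $d+1$. Its dimension is smaller than that of $\mathcal X^I$, so its projection on $\mathcal X^I$ is Lebesgue null. Thus the ambiguous configurations for $\tau_0$ form a null set.

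The set of pairs consisting of $\tau_0$ and an ambiguous configuration is $\sigma$-compact, hence measurable. Since $(x_t)_{t\in I}$ has a density given $\theta$, the realized configuration is almost surely unambiguous for the realized $\tau$. A conditionally independent copy of $\tau$ given $(x_t,\Gamma_t)_{t\in I}$ solves the same equations $\gamma_t(\cdot,x_t)=\Gamma_t$. It therefore equals $\tau$ almost surely, which proves the claim.

*Step 2: the law of $\zeta_t$ is identified for $t\ge2$.*

Take two observationally equivalent populations, and mark the second with a tilde. Fix $t\ge2$, and let the subscript $-t$ refer to the other periods in $\{2,\dots,T\}$. There are at least $d+1$ of them. Condition on a value of $X$ outside a null set. In each population the $\Gamma$'s are then bounded, by compactness, and $\Gamma_t$ is a function of $\Gamma_{-t}$, by Step 1.

Fix a real vector $\alpha$. For complex $z$ and real $\xi$, define
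$$\chi(z,\xi):=E\big[\exp(iz\,\alpha^\top\Gamma_t+i\xi^\top\Gamma_{-t})\,\big|\,X\big].$$
This function is entire and of exponential type in $z$. Let $\varphi_t$ and $\varphi_{-t}$ be the characteristic functions of $\zeta_t$ and $\zeta_{-t}$. Observational equivalence gives, for real $z$,
$$\chi(z,\xi)\,\varphi_t(z\alpha)\,\varphi_{-t}(\xi)=\tilde\chi(z,\xi)\,\tilde\varphi_t(z\alpha)\,\tilde\varphi_{-t}(\xi).\tag{8}$$
Cross-multiply (8) with its special case $\xi=0$ and cancel $\varphi_t\tilde\varphi_t$. This yields
$$\chi(z,\xi)\,\tilde\chi(z,0)\,\varphi_{-t}(\xi)=\tilde\chi(z,\xi)\,\chi(z,0)\,\tilde\varphi_{-t}(\xi),\tag{9}$$
which extends to all complex $z$.

Fix $z_0\in\mathbb C$. Because $\Gamma_t$ is a function of $\Gamma_{-t}$, the map $\xi\mapsto\chi(z_0,\xi)$ is the Fourier transform of a measure with the nowhere vanishing density $\exp(iz_0\alpha^\top\Gamma_t)$ relative to the law of $\Gamma_{-t}$. Hence $\chi(z_0,\xi)\ne0$ for some $\xi$. At that $\xi$, equation (9) shows that $\tilde\chi(\cdot,0)$ vanishes at $z_0$ to at least the same order as $\chi(\cdot,0)$.

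By symmetry, the two functions have the same zeros with the same multiplicities. Both equal one at zero, so Hadamard's factorization theorem gives $\chi(z,0)=e^{cz}\tilde\chi(z,0)$ for some $c$. Their zeros are isolated, so (8) and continuity give $\tilde\varphi_t(z\alpha)=e^{cz}\varphi_t(z\alpha)$ for real $z$. Both errors have mean zero, and differentiating at zero gives $c=0$. Since $\alpha$ was arbitrary, $\tilde\varphi_t=\varphi_t$.

*Step 3: we may condition on $\tau$.*

The characteristic functions of the errors are identified and do not vanish. Hence the law of $(X,\Gamma_2,\dots,\Gamma_T)$ is identified.

Let $H:=(x_t,\Gamma_t)_{t=2}^{d+2}$, and let $L:=\gamma_T(\tau,\cdot)$, a random continuous function. By Step 1, $L$ is a function of $H$. Moreover $\Gamma_T=L(x_T)$, and $x_T$ has a positive density given $H$ because $T\ge d+3$. The law of $(H,x_T,\Gamma_T)$ therefore determines the map from $H$ to $L$ almost surely.

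It follows that the law of $(L,X,\Gamma_2,\dots,\Gamma_T)$ is identified. Adding back the independent errors identifies the law of $(L,X,Y_2,\dots,Y_T)$. By Assumption 5(c), $L$ is a one-to-one function of $\tau$. It remains to recover the elasticity functions from the data conditional on $L$.

*Step 4: part (a).* Let $2\le t\le T-1$. All firms with the same $L$ share the function $p/g$ in (1). This function is therefore the density of $(l_{t+1},m_{t+1})$ given $(L,x_t,k_{t+1})$. Likewise, $\bar Y(x_t)=E[Y_t|L,x_t]$. Both functions are continuous and $(x_t,k_{t+1})$ has a positive density given $L$, so both are identified everywhere.

Since $g$ does not depend on $m'$, the function $p/g$ determines $C$. For every $x$, Assumption 1(b) provides an $x'$ with $U^+(x')=U(x)$, and then $\det C_m(x,x')\ne0$. At any $x'$ with a nonzero determinant, equation (3) identifies $\beta_t(x)$.

*Step 5: part (b).* Conditional on almost every $L$, periods $2,\dots,T$ form a panel that satisfies Assumptions 1–4 and is long enough for Proposition 2 with $n=1$. Its initial inputs $x_2$ have a positive density, and its firms share one continuous function $\beta$. That function equals (4), so it is identified everywhere. ∎

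### A.6 Proof of Proposition 5

Take $T=12$. The first-order conditions give
$$u=(1-\beta_m)m-\beta_kk-\beta_ll+\text{const},\qquad v=m-l+\text{const}.$$
Thus $x$ is an invertible affine function of $(k,u,v)$. Given $\theta$, it follows a Gaussian autoregression $x_{t+1}\sim N(c+Ax_t,\Sigma)$, where $\Sigma$ is nonsingular and $A$ has eigenvalues $\kappa_1,\rho,0$. The log share $s_t:=m_t-\log Y_t$ is i.i.d. $N(\mu,\sigma^2)$ and independent of the inputs.

Put $\vartheta:=(c,A,\Sigma,\mu,\sigma^2)$. This vector determines the parameters of interest. First, $\beta_m=\exp(\mu-\sigma^2/2)$. Second, by A.1, the $m$ column of $A^\top\Sigma^{-1}$ is a nonzero multiple of $(-\beta_k,-\beta_l,1-\beta_m)^\top$. This gives $\beta_k$ and $\beta_l$, then $u$ up to a constant, and then $\rho$ and $\operatorname{Var}\eta$. It therefore suffices to identify the law $\Pi$ of $\vartheta$ given $x_1$.

*Step 1: exponential form.* Given $\vartheta$ and $x_1$, the density of the data is $K(\vartheta;x_1,x_T)\exp\langle\pi(\vartheta),\mathcal S\rangle$, where $K>0$ is known and
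$$\langle\pi,\mathcal S\rangle=\sum_{t=2}^{T-1}\Big(b^\top x_t-\tfrac12x_t^\top Mx_t\Big)+\sum_{t=1}^{T-1}x_t^\top Bx_{t+1}+\frac{\mu}{\sigma^2}\sum_ts_t-\frac1{2\sigma^2}\sum_ts_t^2.$$
Here $\mathcal S$ collects the sums of first and second powers that appear, and $\pi$ collects their coefficients, with
$$b=(I-A)^\top\Sigma^{-1}c,\qquad M=\Sigma^{-1}+A^\top\Sigma^{-1}A,\qquad B=A^\top\Sigma^{-1}.$$
Repeated entries of symmetric matrices are counted once.

The map $\vartheta\mapsto\pi$ is one-to-one. Indeed, for $|z|=1$,
$$M-Bz-B^\top\bar z=(I-A^\top z)\Sigma^{-1}(I-A\bar z).$$
Up to a known constant, this is the inverse spectral density of the stationary autoregression. It determines the autocovariances, and hence $(A,\Sigma)$. Then $b$ determines $c$, and the last two coefficients determine $(\mu,\sigma^2)$.

*Step 2: the statistic has full rank.* Regard $\mathcal S$ as a function of $(x_2,\dots,x_{T-1},s_1,\dots,s_T)$. Its share coordinates have full rank whenever the $s_t$ are not all equal. A linear relation among the differentials of its input coordinates is a triple $(b,M,B)$, with $M$ symmetric, such that
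$$b-Mx_t+Bx_{t+1}+B^\top x_{t-1}=0\qquad(t=2,\dots,11).$$
Only the zero triple does this if the ten vectors $(1,x_{t-1},x_t,x_{t+1})$ span $\mathbb R^{10}$.

Such a path exists. Let coordinate $i$ of $x_t$ be $\sum_{j=1}^3\lambda_{ij}^t$, with nine distinct numbers $\lambda_{ij}>1$. By Vandermonde's determinant, the ten coordinate sequences of these vectors span the same space as the constant sequence and the sequences $\lambda_{ij}^t$. The latter are linearly independent on ten consecutive integers.

Translating the path preserves the spanning property, so a spanning path exists for every $x_1$. Spanning is the nonvanishing of a polynomial. It therefore holds for every $x_1$ and almost every $(x_2,\dots,x_T)$.

*Step 3: uniqueness.* Let $\Pi$ and $\tilde\Pi$ be observationally equivalent at $x_1$. Choose $x_T$ so that, for almost every value of the remaining data, the two mixture densities are finite and equal and $\mathcal S$ has full rank. These densities are the Laplace transforms, evaluated at $\mathcal S$, of the images of $K\,d\Pi$ and $K\,d\tilde\Pi$ under $\pi$.

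Near a point of full rank, $\mathcal S$ pulls null sets back to null sets. Hence the two transforms are finite and equal on a set of positive Lebesgue measure. Their common domain of finiteness is convex, so it has a nonempty interior and a null boundary. Both transforms are analytic on that interior, and therefore they agree on all of it.

By uniqueness of the Laplace transform, the two image measures coincide. Since $\pi$ is one-to-one and $K>0$, we conclude that $\Pi=\tilde\Pi$. ∎
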